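\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\NN{\mathbf{N}}
\def\QQ{\mathbf{Q}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\ee{\mathbf{e}}
\def\fS{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rec}{rec}

\title{Volumes and Schubert coefficients of tensor modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

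\begin{document}

\begin{abstract}
The permutations of a tensor $v_1\otimes\dots\otimes v_n$ span a representation of the symmetric group. We prove that, over every field, its dimension is the normalized volume of the independence polytope of the matroid of $v_1,\dots,v_n$. In characteristic zero its irreducible multiplicities are sums of Schubert coefficients of matroids. The dimension formula is the diagonal case of a mixed volume formula for arbitrary subspace arrangements. Our proof is by standard monomials, and it also computes the equivariant $K$-class of a matrix orbit closure in every characteristic. Finally, we extend Gamas's theorem and the log-concavity of Kostka numbers to all matroids.
\end{abstract}

\maketitle

\section{Introduction}

Let $v_1,\dots,v_n$ be vectors spanning an $r$-dimensional space over a field $k$, and let $M$ be their matroid on $[n]=\{1,\dots,n\}$. The \emph{tensor module} of $v$ is the representation
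\[
\fS(v)=\operatorname{span}\{v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}:\sigma\in S_n\}
\]
of the symmetric group. In characteristic zero, Gamas's theorem \cite{Gam} says which irreducibles occur in it. The one indexed by $\lambda$ occurs exactly when $[n]$ can be partitioned into independent sets whose sizes are the column lengths of $\lambda$.

The problem of finding how often each irreducible occurs led Berget and Fink to matrix orbit closures \cite{BF18,BF22}. They proved that these varieties have rational singularities in characteristic zero. From this they computed their equivariant $K$-classes, and concluded that the multiplicities depend only on $M$ \cite[Section 7]{BF22}.

Our main result identifies the multiplicities and the dimension. Let $I(M)\subset\RR^n$ be the convex hull of the indicator vectors of the independent sets of $M$. For $1\le j\le r$, let $M_j$ be the matroid on $[n]\cup\{0\}$ obtained by adding a free element $0$ to $M$ and truncating to rank $j$. For a matroid $N$ on $n+1$ elements and $\lambda\vdash n$, write $a_\lambda(N)$ for its \emph{Schubert coefficient}, recalled in Section~\ref{sec:back}. If $N$ is connected and realizable, this is the degree of the Schubert class $s_\lambda(\mathcal S^*)$ on the corresponding torus orbit closure in the Grassmannian.

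\begin{Atheorem}\label{thm:a}
Let $v_1,\dots,v_n$ be any vectors, with matroid $M$ of rank $r$.
\begin{enumerate}
\item Over every field, $\dim\fS(v)=n!\vol I(M)$.
\item In characteristic zero, the irreducible indexed by $\lambda$ occurs in $\fS(v)$ with multiplicity $a_\lambda(M_1)+\dots+a_\lambda(M_r)$.
\item If $M$ is uniform, this multiplicity is the number of standard Young tableaux of shape $\lambda$ with fewer than $r$ descents.
\end{enumerate}
\end{Atheorem}

Thus the multiplicity problem that motivated \cite{BF22} is a special case of the problem on Schubert coefficients with which that paper ends. Explicit multiplicities were known for hook shapes and in rank two \cite{Ber,BF18}. In general they could be extracted as alternating sums, either from the $K$-class or from Derksen's recursion for products of linear ideals \cite{Der}. The uniform case is closely related to the descent basis of Garsia and Stanton \cite{GS} and to the modules of \cite{RSW}. We give a tableau rule for all nested matroids in Corollary~\ref{cor:nested}.

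The dimension formula persists when the tensor factors are unrelated and the vectors are replaced by subspaces. We normalize mixed volume by $\MV(P,\dots,P)=n!\vol P$.

\begin{Atheorem}\label{thm:b}
For $j\in[n]$, let $V_{j,1},\dots,V_{j,n}$ be subspaces of a finite-dimensional vector space $V_j$ over any field, and put
\[
P_j=\Big\{x\in\RR_{\ge0}^n:\ \sum_{e\in S}x_e\le\dim\sum_{e\in S}V_{j,e}\ \text{ for all }S\subseteq[n]\Big\}.
\]
Then, inside $V_1\otimes\dots\otimes V_n$,
\[
\dim\sum_{\sigma\in S_n}V_{1,\sigma(1)}\otimes\dots\otimes V_{n,\sigma(n)}=\MV(P_1,\dots,P_n).
\]
\end{Atheorem}

This has the form of Bernstein's theorem on systems of polynomial equations, but it needs no genericity hypothesis. We prove it by constructing a basis of standard monomials and counting them. The same count gives the formula of \cite{BF22} for the $K$-class of a matrix orbit closure, in every characteristic and without rational singularities (Corollary~\ref{cor:K}). A Gr\"obner-theoretic proof of that formula was requested in the introduction of \cite{BF22}.

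Initial ideals of rings like ours are studied in \cite{AB,CDG,LiB}. The closest precedent is the external activity complex of Berget and Fink \cite{BF24}, which treats matrices with two rows by tropical methods. Our Lemma~\ref{lem:alt} is a form of the positional determinacy of mean payoff games \cite{EM,AGG}, and our count is a fan displacement argument in the sense of \cite{FS}. The passage from Euler characteristics to degrees in Proposition~\ref{prop:rec} is a relative of the exceptional Riemann--Roch formulas of \cite{BEST,EHL}. The possible relevance of such formulas was raised in \cite{BF22}.

Our last result concerns matroids with no realization. For a matroid $M$ on $[n]$ and a partition $\lambda$, define the \emph{Schur polynomial of $M$} by
\[
s^M_\lambda(t)=\sum_{w\in S_n}s_\lambda(t_b:b\in B(w))\prod_{i=1}^{n-1}\frac1{1-t_{w_{i+1}}/t_{w_i}},
\]
where $B(w)$ is the basis chosen greedily from the list $w$. For realizable $M$ in characteristic zero this is the character of $H^0(Y,\mathbf S^\lambda(\mathcal S^*))$, where $Y$ is the torus orbit closure \cite[Sections 5 and 8]{BF22}.

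\begin{Atheorem}\label{thm:c}
Let $M$ be any matroid on $[n]$, let $\lambda\vdash d\ge1$, and put $\kappa=(d,\dots,d)$.
\begin{enumerate}
\item $s^M_\lambda=\sum_aK_at^a$ is a polynomial with nonnegative integer coefficients.
\item $\sum_aK_a\,y^{\kappa-a}/(\kappa-a)!$ is Lorentzian or zero. In particular,
\[
K_a^2\ge K_{a+\ee_i-\ee_j}K_{a-\ee_i+\ee_j}\qquad\text{for all }a,i,j.
\]
\item $K_a>0$ if and only if $a$ is a sum of indicator vectors of independent sets whose sizes are the column lengths of $\lambda$.
\end{enumerate}
\end{Atheorem}

For the Boolean matroid $s_\lambda^M$ is the ordinary Schur polynomial, and for $\lambda=(1^r)$ it is the basis generating polynomial of $M$. So part (2) contains both the Lorentzian property of normalized Schur polynomials \cite{HMMS} and that of basis generating polynomials \cite{AOV,BH}. Part (3), with $a=(1,\dots,1)$, is Gamas's theorem for an arbitrary matroid. The proof of Theorem~\ref{thm:c} combines our identities with the recent Hodge theory of Larson--Partida \cite{LP}, Larson--Stapledon \cite{LS} and E.~Li \cite{LiE}. Theorems~\ref{thm:a} and~\ref{thm:b} do not use that theory.

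We leave two problems open. We do not give a manifestly positive rule for the multiplicities of a general matroid. Nor do we prove the $K$-theoretic positivity conjectures of \cite[Section 9]{BF22}, whose nonequivariant Chow case was settled in \cite{LS}.

\tableofcontents

\section{Background on localization}\label{sec:back}

Let $\Ord(E)$ be the set of orderings of a finite set $E$. For $w=(w_1,\dots,w_m)\in\Ord(E)$ put
\[
D(w)=\prod_{i=1}^{m-1}\frac1{t_{w_i}-t_{w_{i+1}}}.
\]

\begin{lemma}\label{lem:insert}
Let $a$ be a letter of $w$, and let $e$ be a new letter. The sum of $D$ over all insertions of $e$ somewhere after $a$ is $D(w)/(t_a-t_e)$. The sum over all insertions of $e$ is zero.
\end{lemma}

\begin{proof}
Inserting $e$ between consecutive letters $b,c$ multiplies $D(w)$ by $\frac1{t_b-t_e}-\frac1{t_c-t_e}$. At either end of $w$ the term for the missing letter is omitted. Both sums telescope.
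\end{proof}

Suppose that polynomials $f_w$ are given, and that swapping adjacent letters $a,b$ of $w$ changes $f_w$ by a multiple of $t_a-t_b$. Then $\sum_wf_wD(w)$ is a polynomial, since its residues cancel in pairs. In particular, its homogeneous parts of negative degree vanish.

The letter $0$ will be special, and we always set $t_0=z_0=0$. The chambers $z_{w_1}\ge\dots\ge z_{w_{n+1}}$, for $w\in\Ord([n]\cup\{0\})$, form the permutohedral fan $\Sigma$ in $\RR^n$. If $f=(f_w)$ is a continuous piecewise polynomial on $\Sigma$, write
\[
\int f=\sum_wf_w(t)D(w).
\]
When $f$ is homogeneous of degree $n$, this is the degree of its class in the Chow ring of $\Sigma$. When $f$ is the product of the support functions of polytopes $P_1,\dots,P_n$ whose normal fans coarsen $\Sigma$, it equals $\MV(P_1,\dots,P_n)$. See \cite{Bri}.

We also need the valuation $\Omega$ on rational polyhedral cones given by the Laplace transform of the dual cone \cite{Bar}. It takes values in rational functions of $t$, vanishes on cones of dimension less than $n$, and is additive over subdivisions. If $\ell_1,\dots,\ell_n$ is a basis of the dual lattice, its value on $\{\ell_1,\dots,\ell_n\ge0\}$ is $1/(\ell_1(t)\cdots\ell_n(t))$. Let $Q$ be a full-dimensional pointed polyhedron with rational facet normals, recession cone $\rec Q$, and tangent cone $Q_z$ at each vertex $z$. The duals of the $Q_z$ subdivide the dual of $\rec Q$, so
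\begin{equation}\label{eq:brion}
\Omega(\rec Q)=\sum_z\Omega(Q_z).
\end{equation}

Now let $M$ be a matroid on $E$ and let $g$ be a symmetric function. Write $g(t_B)$ for $g(t_b:b\in B)$. For $w\in\Ord(E\cup\{0\})$, let $B^+(w)$ be the independent set chosen greedily from the letters that precede $0$. Define
\[
A_M(g)=\sum_{w\in\Ord(E)}g(t_{B(w)})D(w),\qquad
J_M(g)=\sum_{w\in\Ord(E\cup\{0\})}g(t_{B^+(w)})D(w).
\]
Both are polynomials, by the criterion above. For $|\lambda|=|E|-1$, the integer $a_\lambda(M)=A_M(s_\lambda)$ is the Schubert coefficient of $M$. For connected $M$ it is denoted $d_{\lambda^*}$ in \cite[Remark 9.15]{BF22}. For $|\lambda|=|E|$ we put
\[
m_\lambda(M)=J_M(s_\lambda)\in\ZZ.
\]

\section{Identities between localization sums}

The matroids in this section are arbitrary.

\begin{proposition}\label{prop:slab}
If $M$ has rank $r$ and nonempty ground set $E$, then $J_M(g)=\sum_{j=1}^rA_{M_j}(g)$. In particular, $m_\lambda(M)=\sum_{j=1}^ra_\lambda(M_j)$.
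\end{proposition}

\begin{proof}
Fix $w\in\Ord(E)$ with greedy basis $b_1,\dots,b_r$, in this order, and put $g_j=g(t_{b_1},\dots,t_{b_j})$. Insert $0$ into $w$. The numerator in $J_M(g)$ is $g_0$ plus the sum of $g_j-g_{j-1}$ over those $j$ for which $0$ comes after $b_j$. By Lemma~\ref{lem:insert}, the insertions contribute
\[
D(w)\sum_{j=1}^r\frac{g_j-g_{j-1}}{t_{b_j}}.
\]
The greedy basis of $M_j$ is $\{b_1,\dots,b_j\}$ if $0$ comes after $b_j$, and $\{0,b_1,\dots,b_{j-1}\}$ otherwise. Hence the same insertions contribute the $j$th summand to $A_{M_j}(g)$.
\end{proof}

Let $H=\sum_{i\ge0}u^ih_i$, so that $H(t_B)=\prod_{b\in B}(1-ut_b)^{-1}$. Series in $u$ are treated coefficient by coefficient.

\begin{lemma}\label{lem:row}
Let $m\ge1$.
\begin{enumerate}
\item If $|E|=m+1$, then $A_M(H)|_{t=0}$ is $u^m$ when $M=U_{1,m+1}$, and zero otherwise.
\item If $|E|=m$, then $J_M(H)|_{t=0}$ is $u^m$ when $M$ is loopless, and zero otherwise.
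\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ has a loop, then $B(w)$ does not depend on its position, and $A_M(H)=0$ by Lemma~\ref{lem:insert}. If the rank is at least two, then
\[
A_M(H)\prod_{e\in E}(1-ut_e)=\sum_wD(w)\prod_{e\notin B(w)}(1-ut_e)=0,
\]
because the numerators have degree less than $m$. If $M=U_{1,m+1}$, then Lemma~\ref{lem:insert} gives
\[
A_M(H)=\sum_{e\in E}\frac{H(t_e)}{\prod_{f\ne e}(t_e-t_f)}=u^mH(t_E).
\]
This proves (1). Part (2) follows from (1) and Proposition~\ref{prop:slab}.
\end{proof}

For $a\in\NN^E$, let $M^a$ be obtained from $M$ by replacing each element $e$ with $a_e$ parallel copies. Copies of a loop are loops.

\begin{proposition}\label{prop:rec}
For every matroid $M$ and partition $\lambda$,
\[
s^M_\lambda(t)=\sum_{|a|=|\lambda|}m_\lambda(M^a)\,t^a.
\]
\end{proposition}

\begin{proof}
Write an ordering of $E\cup\{0\}$ as $(w,0,w')$, where $w\in\Ord(S)$. Then $D(w,0,w')=D(w,0)D(0,w')$, and Lemma~\ref{lem:insert} gives $\sum_{w'}D(0,w')=\prod_{e\notin S}(-1/t_e)$. With $t^S=\prod_{e\in S}t_e$, we also have
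\[
t^SD(w,0)=\prod_{i=1}^{|S|-1}\frac1{1-t_{w_{i+1}}/t_{w_i}}.
\]
Therefore $t^EJ_M(s_\lambda)=\sum_S(-1)^{|E\setminus S|}s_\lambda^{M|S}$. M\"obius inversion yields
\[
s^M_\lambda=\sum_{S\subseteq E}t^SJ_{M|S}(s_\lambda).
\]
So $s_\lambda^M$ is a homogeneous polynomial of degree $|\lambda|$. If $a$ has support $S$, its coefficient at $t^a$ is the coefficient of $t^a/t^S$ in $J_{M|S}(s_\lambda)$.

Now add a parallel copy $e'$ of an element $e$. In any ordering, the later of $e,e'$ has no effect on $B^+$. By Lemma~\ref{lem:insert}, the polynomial $J$ is therefore replaced by its divided difference $(J(t_e)-J(t_{e'}))/(t_e-t_{e'})$. Doing this $a_e-1$ times sends $t_e^i$ to $h_{i-a_e+1}$, evaluated at the variables of the $a_e$ copies. Since $J_{M|S}(s_\lambda)$ is homogeneous of degree $|a|-|S|$, the only monomial that survives for all $e$ is $t^a/t^S$, and it is sent to $1$. Its coefficient is thus $m_\lambda(M^a)$.
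\end{proof}

\section{Standard monomials for products of subspaces}\label{sec:std}

Let $W_1,\dots,W_n$ be subspaces of a finite-dimensional space $V$ over any field. We study the $\NN^n$-graded ring
\[
R=\bigoplus_{a\in\NN^n}W_1^{a_1}\cdots W_n^{a_n},
\]
with products taken in $\Sym V$. We may assume that the $W_e$ span $V$.

Choose a finite family $(v_y)_{y\in E}$ and a surjective \emph{coloring} $c:E\to[n]$ such that the vectors of color $e$ span $W_e$. Zero vectors are allowed. Choose weights $\omega(y)\in\RR$ that are linearly independent over $\QQ$.

A monomial $x$ in the symbols $y\in E$ has a degree $a\in\NN^n$, which counts its factors of each color. It also has a weight $\omega(x)$, the sum of the weights of its factors, and an image $v_x\in R_a$. Distinct monomials have distinct weights.

For $z\in\RR^n$, the \emph{value} of $y$ is $\omega_z(y)=\omega(y)+z_{c(y)}$. Call $y$ \emph{$z$-greedy} if $v_y$ is not in the span of the vectors of strictly larger value. Call a monomial \emph{standard} if there is a $z$ for which all of its factors are $z$-greedy.

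\begin{theorem}\label{thm:basis}
The standard monomials form a basis of $R$.
\end{theorem}

The proof rests on the following alternative.

\begin{lemma}\label{lem:alt}
Let $x$ be a monomial that is not standard. There are $z\in\RR^n$, a nonempty set $J$ of colors, and, for each $e\in J$, a factor $x_e$ of $x$ of color $e$ and a circuit $C_e\ni x_e$, such that
\[
c(y)\in J\quad\text{and}\quad\omega_z(y)>\omega_z(x_e)\qquad\text{for all }y\in C_e\setminus\{x_e\}.
\]
\end{lemma}

\begin{proof}
Put
\[
F_e(z)=\max_{(y,C)}\ \min_{y'\in C\setminus\{y\}}\big(\omega_z(y')-\omega(y)\big),
\]
where $y$ runs over the factors of $x$ of color $e$, and $C$ over the circuits containing $y$. Here $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. All factors of $x$ are $z$-greedy exactly when $F_e(z)\le z_e$ for every $e$.

Let $K=\max_y|\omega(y)|$ and fix $L>2nK$. For $\varepsilon>0$, the continuous map
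\[
z\longmapsto\big(\min(L,\max(0,F_e(z)-\varepsilon))\big)_{e\in[n]}
\]
of $[0,L]^n$ has a fixed point. If all its coordinates are less than $L$, then $F_e(z)\le z_e+\varepsilon$ for every $e$. Were this so for every $\varepsilon$, compactness would show that $x$ is standard. So for some $\varepsilon$ there is a fixed point $z$ with a coordinate $z_{e_0}=L$.

Whenever $z_e>0$ we have $F_e(z)\ge z_e+\varepsilon$. For such $e$, choose a pair $(x_e,C_e)$ attaining the maximum in $F_e(z)$. Every $y\in C_e\setminus\{x_e\}$ then satisfies $\omega_z(y)>\omega_z(x_e)$, and hence $z_{c(y)}\ge z_e-2K$.

Start from $\{e_0\}$ and repeatedly adjoin the colors that occur in the circuits of the colors already present. A color reached in $s\le n$ rounds has $z_e\ge L-2sK>0$, so its circuit is defined. The process stabilizes within $n$ rounds, at the required set $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
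Let $x$ be nonstandard, and apply Lemma~\ref{lem:alt}. For $e\in J$ write $\sum_{y\in C_e}\alpha_{e,y}v_y=0$, with all $\alpha_{e,y}\ne0$. Consider the $J\times J$ matrix over $\Sym V$ whose $(e,f)$ entry is
\[
\sum_{y\in C_e,\ c(y)=f}\alpha_{e,y}v_y.
\]
Each row sums to zero, so the determinant vanishes.

A term of the expanded determinant chooses elements $y_e\in C_e$ such that $e\mapsto c(y_e)$ permutes $J$. For such a choice,
\[
\sum_{e\in J}\big(\omega(y_e)-\omega(x_e)\big)=\sum_{e\in J}\big(\omega_z(y_e)-\omega_z(x_e)\big).
\]
This is positive except for the single choice $y_e=x_e$, whose coefficient is nonzero. Multiplying by the remaining factors of $x$ expresses $v_x$ through monomials of the same degree and larger weight. By downward induction on weight, the standard monomials span $R$.

Now let $x$ be standard of degree $a$, with all factors $z$-greedy. Choose a basis of $V$ greedily from the $v_y$, in order of decreasing value. Grade $\Sym V$ by giving each basis vector its value. Let $\nu(f)$ be the least degree occurring in $f$, with $\nu(0)=\infty$, so that $\nu(fg)=\nu(f)+\nu(g)$. We have $\nu(v_y)\ge\omega_z(y)$, with equality exactly when $y$ is $z$-greedy. Thus
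\[
\nu(v_x)=\omega(x)+\langle a,z\rangle,\qquad\nu(v_{x'})\ge\omega(x')+\langle a,z\rangle
\]
for every $x'$ of degree $a$. So $v_x$ is not a linear combination of monomials of the same degree and larger weight. This proves linear independence.
\end{proof}

In particular, the nonstandard monomials span the initial ideal of the defining ideal of $R$, where initial terms are those of least weight.

\section{Explicit formula for the character}

Suppose now that $V=V_1\oplus\dots\oplus V_m$ and $W_e=\bigoplus_jV_{j,e}$, with $V_{j,e}\subseteq V_j$. Grade $\Sym V$ by giving $V_j$ the character $u_j$. Put $\rho_j(S)=\dim\sum_{e\in S}V_{j,e}$. For $w\in\Ord([n]\cup\{0\})$ define
\[
f_w=\prod_{j=1}^m\ \prod_{i:\ w_i\text{ precedes }0}(1-u_jt_{w_i})^{-(\rho_j(w_1,\dots,w_i)-\rho_j(w_1,\dots,w_{i-1}))}.
\]
Each coefficient of $f=(f_w)$, as a series in $u$, is a continuous piecewise polynomial on $\Sigma$.

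\begin{theorem}\label{thm:char}
Over every field, the character of $W_1W_2\cdots W_n$ is $\big(\int f\big)\big|_{t=0}$.
\end{theorem}

Choose the family of Section~\ref{sec:std} as $E=E_1\sqcup\dots\sqcup E_m$, with $v_y\in V_j$ for $y\in E_j$. Whether $y\in E_j$ is $z$-greedy depends only on the values on $E_j$. Adjoin to each $E_j$ a symbol $0_j$ of color $0$, weight $0$ and value $0$.

A \emph{tie} at $z$ is a level set $T$ of $\omega_z$ on some $E_j\cup\{0_j\}$ with $|T|\ge2$. Write $j(T)=j$. Let $N_T$ be the matroid of the vectors indexed by $T\setminus\{0_j\}$, taken modulo the vectors of $E_j$ of larger value.

Form a bipartite multigraph $\Gamma(z)$ whose vertices are the colors $0,\dots,n$ and the ties. Each $y\in T$ gives an edge from $T$ to $c(y)$. This graph is a forest. Indeed, around a cycle the coordinates of $z$ would cancel, leaving a nontrivial integer relation among the weights.

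Call $z$ \emph{admissible} if $\Gamma(z)$ is a tree and every tie $T$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $T$ has positive value and $N_T$ is uniform of rank one;
\item[(ii)] $T$ has value zero and $N_T$ is loopless.
\end{enumerate}
We prove Theorem~\ref{thm:char} by showing that both of its sides equal
\begin{equation}\label{eq:adm}
\sum_{z\text{ admissible}}\ \prod_{T}u_{j(T)}^{|T|-1}.
\end{equation}

\begin{proposition}\label{prop:bij}
The character of $W_1\cdots W_n$ equals \eqref{eq:adm}.
\end{proposition}

\begin{proof}
Let $z$ be admissible, and root $\Gamma(z)$ at $0$. Let $x_e\in E$ be the edge leading from the color $e$ toward the root, and put $x(z)=x_1\cdots x_n$. This monomial uses all elements of each tie except the one leading toward the root. Its factors are $z$-greedy, and its character is the summand of \eqref{eq:adm}. By Theorem~\ref{thm:basis}, it suffices to show that $z\mapsto x(z)$ is a bijection onto the standard monomials of degree $(1,\dots,1)$.

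For such a monomial $x=x_1\cdots x_n$, with $c(x_e)=e$, let $Z_x$ be the set of $z$ for which every $x_e$ is $z$-greedy and has nonnegative value. It is closed and bounded below. It is nonempty, since we may add a constant to all coordinates of $z$.

\emph{Injectivity.} We claim that an admissible $z$ is the coordinatewise least point of $Z_{x(z)}$. Suppose that $z'\in Z_{x(z)}$ and $\delta=\max_e(z_e-z'_e)>0$. Among the colors attaining $\delta$, choose $e$ nearest the root. If $\omega_z(x_e)=0$, then $\omega_{z'}(x_e)<0$, which is impossible.

Otherwise, let $y$ be the element of the tie of $x_e$ that leads toward the root. By (i), $x_e$ is spanned by $y$ together with the elements of larger $z$-value. On passing to $z'$, the value of $x_e$ drops by $\delta$, that of $y$ drops by less than $\delta$, and no value drops by more than $\delta$. So $x_e$ is not $z'$-greedy, a contradiction.

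\emph{Surjectivity.} Given $x$, choose $z\in Z_x$ minimizing $\sum_ez_e$. For nonempty $J\subseteq[n]$, lowering all coordinates in $J$ by the same small amount takes $z$ out of $Z_x$. The conditions on the $x_e$ with $e\notin J$ survive this change. Hence some $e\in J$ has the following property: either $x_e$ has value zero, or it is spanned by the elements of larger value together with the elements of its tie whose colors lie outside $J$.

Apply this with $J=[n]$, remove the resulting color, and repeat. We obtain an order on the colors, with $0$ first, in which every $x_e$ is tied with an element of earlier color. So $\Gamma(z)$ is connected. It is therefore a tree, and $\sum_T(|T|-1)=n$. No $x_e$ is the earliest element of its tie, so the $x_e$ are precisely the other elements of the ties.

It follows that every tie has nonnegative value. If the value is zero, all elements of $N_T$ are factors of $x$, so $N_T$ is loopless. If it is positive, each element of $N_T$ other than the earliest is a nonloop spanned by earlier ones, so $N_T$ is uniform of rank one. Thus $z$ is admissible. Finally, passing repeatedly from a color $e$ to the earliest color in the tie of $x_e$ leads to $0$. Hence $x=x(z)$.
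\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Consider the hyperplanes $\omega_z(y)=\omega_z(y')$ in $\RR^n$, where $y,y'$ lie in the same $E_j\cup\{0_j\}$ and have different colors. Every color occurs, so all chambers of this arrangement are pointed. Its vertices are the points $z$ for which $\Gamma(z)$ is a tree. For a closed chamber $Q$ and any $z$ in its interior, put
\[
f_Q=\prod_{j=1}^m\ \prod_{\substack{y\in E_j\ z\text{-greedy}\\ \omega_z(y)>0}}(1-u_jt_{c(y)})^{-1}.
\]

Each chamber of $\Sigma$ lies in $\rec Q$ for exactly one $Q$, and each full-dimensional $\rec Q$ is a union of chambers of $\Sigma$. Far along an interior ray of the chamber $w$, elements of different colors are ordered as in $w$. So $f_Q=f_w$ for the corresponding $Q$. By \eqref{eq:brion},
\[
\int f=\sum_Qf_Q\,\Omega(\rec Q)=\sum_{z\text{ a vertex}}\ \sum_{Q\ni z}f_Q\,\Omega(Q_z).
\]

Fix a vertex $z$. Since $\Gamma(z)$ is a tree, the chambers at $z$ correspond to independent choices of an ordering of each tie. The consecutive pairs in these orderings form a spanning tree on the colors. Hence $Q_z$ is unimodular, and $\Omega(Q_z)$ is the product of the functions $D$ of the orderings, in the variables $t_{c(y)}$.

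The function $f_Q$ factors in the same way. Elements in no tie contribute a factor that is independent of $Q$ and equals $1$ at $t=0$. Summing over the orderings of a tie $T$, with $u=u_{j(T)}$, gives
\[
\begin{cases}
A_{N_T}(H)&\text{if its value is positive},\\
J_{N_T}(H)&\text{if its value is zero},\\
0&\text{if its value is negative}.
\end{cases}
\]
The last case is Lemma~\ref{lem:insert}. Setting $t=0$ and applying Lemma~\ref{lem:row}, we obtain \eqref{eq:adm}. Proposition~\ref{prop:bij} completes the proof.
\end{proof}

\section{Consequences of the character formula}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Take $m=n$ in Theorem~\ref{thm:char}. The part of $\Sym V$ with character $u_1\cdots u_n$ is $V_1\otimes\dots\otimes V_n$, and the corresponding part of $W_1\cdots W_n$ is the space in the theorem. The coefficient of $u_1\cdots u_n$ in $f_w$ is
\[
\prod_{j=1}^n\ \sum_{i:\ w_i\text{ precedes }0}\big(\rho_j(w_1,\dots,w_i)-\rho_j(w_1,\dots,w_{i-1})\big)t_{w_i}.
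\]
By the greedy algorithm for polymatroids \cite[Chapter 44]{Sch}, the $j$th factor is the support function of $P_j$ on the chamber $w$. The integral of the product is $\MV(P_1,\dots,P_n)$.
\end{proof}

\begin{example}
If $V_{j,1},\dots,V_{j,n}$ form a direct sum for each $j$, then the $P_j$ are boxes. Both sides of Theorem~\ref{thm:b} equal the permanent of $(\dim V_{j,e})$.
\end{example}

Return to vectors $v_1,\dots,v_n$ with matroid $M$, and take $W_e=v_e\otimes k^m$. Then $f_w=\sum_\lambda s_\lambda(u)s_\lambda(t_{B^+(w)})$ by the Cauchy identity. Theorem~\ref{thm:char} says that
\begin{equation}\label{eq:schur}
W_1\cdots W_n\quad\text{has character}\quad\sum_{\lambda\vdash n}m_\lambda(M)\,s_\lambda(u_1,\dots,u_m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:a}(1) and (2)]
Part (1) is Theorem~\ref{thm:b} with $V_{j,e}=kv_e$, since then $P_j=I(M)$.

For (2), take $m=n$. The space $W_1\cdots W_n$ is a polynomial representation of $\mathrm{GL}_n$. Its weight space of weight $(1,\dots,1)$, with the action of the permutation matrices, is $\fS(v)$. In characteristic zero, \eqref{eq:schur} shows that $\mathbf S^\lambda(k^n)$ occurs $m_\lambda(M)$ times. The same weight space of $\mathbf S^\lambda(k^n)$ is the irreducible representation of $S_n$ indexed by $\lambda$. Now apply Proposition~\ref{prop:slab}.
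\end{proof}

\begin{corollary}\label{cor:K}
Let $v$ be any $m\times n$ matrix over an algebraically closed field of any characteristic. Let $X_v$ be the closure of its $\mathrm{GL}_m\times(k^\times)^n$ orbit. Its $K$-polynomial is
\[
\sum_{w\in S_n}\ \prod_{e\notin B(w)}\prod_{j=1}^m(1-u_jt_e)\cdot\prod_{i=1}^{n-1}\frac1{1-t_{w_{i+1}}/t_{w_i}}.
\]
\end{corollary}

\begin{proof}
Pulling back the matrix entries along the orbit map identifies $k[X_v]$ with the ring $R$ for $W_e=v_e\otimes k^m$. To find the character of $R_a$, apply \eqref{eq:schur} to the list in which $v_e$ is repeated $a_e$ times. By Proposition~\ref{prop:rec},
\[
\Hilb(k[X_v])=\sum_a\sum_{\lambda\vdash|a|}m_\lambda(M^a)s_\lambda(u)t^a=\sum_\lambda s_\lambda(u)s^M_\lambda(t).
\]
Apply the Cauchy identity and multiply by $\prod_{j,e}(1-u_jt_e)$.
\end{proof}

Let $b_1=1$, and let $b_{i+1}-b_i\in\{0,1\}$ for $i<n$. The \emph{nested matroid} of $b$ has as its independent sets those $S\subseteq[n]$ with $|S\cap[i]|\le b_i$ for all $i$. The descent set $\Des T$ of a standard Young tableau consists of those $i$ for which $i+1$ lies in a lower row than $i$.

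\begin{corollary}\label{cor:nested}
For the nested matroid $M$ of $b$, the number $m_\lambda(M)$ counts the standard Young tableaux $T$ of shape $\lambda$ such that
\[
|\Des T\cap[i-1]|<b_i\qquad\text{for all }i\in[n].
\]
\end{corollary}

\begin{proof}
For $\Delta\subseteq[n-1]$, put $c_i=1+|\Delta\cap[i-1]|$. The conditions
\[
x\in[0,1]^{n+1},\qquad c_i-1\le x_1+\dots+x_i\le c_i\ \ (i\le n),\qquad\sum_{i=1}^{n+1}x_i=c_n
\]
define the base polytope of a snake matroid $N_\Delta$. Hamre, Schr\"oter, Vecchi and Verkama proved that $a_\lambda(N_\Delta)$ is the number of standard Young tableaux of shape $\lambda$ with descent set $\Delta$ \cite[Theorem 4.11]{HSVV}. Also, $a_\lambda$ is additive over the full-dimensional cells of a matroid subdivision \cite[Section 2]{HSVV}.

List the free element of $M_j$ last. The hyperplanes $x_1+\dots+x_i\in\ZZ$ cut its base polytope into those $N_\Delta$ with $c_n=j$ and $c_i\le b_i$ for all $i$. Sum over $j$ and use Proposition~\ref{prop:slab}.
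\end{proof}

Taking $b_i=\min(i,r)$ proves Theorem~\ref{thm:a}(3), the case $r=0$ being trivial. By the Robinson--Schensted correspondence, the dimension in the uniform case is the number of permutations of $[n]$ with fewer than $r$ descents.

\begin{example}
Take four nonzero vectors in a plane, with only $v_1$ and $v_2$ parallel. Here $b=(1,1,2,2)$, and the permitted descent sets are $\emptyset$, $\{2\}$ and $\{3\}$. The Frobenius character of $\fS(v)$ is $s_4+2s_{31}+s_{22}$, so its dimension is $9$. The polytope
\[
I(M)=\{x\in[0,1]^4:x_1+x_2\le1,\ x_1+x_2+x_3+x_4\le2\}
\]
has volume $9/24$.
\end{example}

\begin{corollary}
Let $M$ be the matroid of $v_1,\dots,v_n$.
\begin{enumerate}
\item If the $v_e$ are complex vectors with Gram matrix $(g_{ef})$, then the Schur power matrix $\big(\prod_ig_{\sigma(i)\tau(i)}\big)_{\sigma,\tau\in S_n}$ has rank $n!\vol I(M)$.
\item Suppose that $M$ is loopless, and that the independent sets of $v'_1,\dots,v'_n$ form a proper subfamily of those of $M$. Then $\dim\fS(v')<\dim\fS(v)$, even if $v$ and $v'$ are defined over different fields.
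\end{enumerate}
\end{corollary}

\begin{proof}
The Schur power matrix is the Gram matrix of the tensors spanning $\fS(v)$. In (2), the independence polytope of $v'$ is properly contained in the full-dimensional polytope $I(M)$.
\end{proof}

\section{Positivity for all matroids}

\subsection{Log-concavity}
We use the following result. It is the case of a single matroid in \cite[Corollary 1.4 and Theorem 1.6]{LiE}. It rests on the K\"ahler package of \cite{LP}, and the underlying positivity and Hodge index inequality for Schur classes of matroids are due to \cite{LS}.

\begin{theorem}[Larson--Partida, Larson--Stapledon, Li]\label{thm:hodge}
Let $N$ be a matroid of rank $r\ge1$ on a set $F$, and let $\Sigma$ be the permutohedral fan in $\RR^p$. Let $\pi:\RR^p\to\RR^F$ be an integral linear map such that, on each chamber of $\Sigma$, one basis $B$ of $N$ has maximum $\pi(z)$-weight throughout. Let $\lambda$ have at most $r$ parts and size at most $p$. If $\varphi_1,\dots,\varphi_n$ are convex functions that are linear on each chamber, then
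\[
\int s_\lambda(\pi(z)_b:b\in B)\,(y_1\varphi_1+\dots+y_n\varphi_n)^{p-|\lambda|}
\]
is a Lorentzian polynomial in $y$, or zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:c}(1) and (2)]
Let $r$ be the rank of $M$. If $\lambda$ has more than $r$ parts, then $s_\lambda^M=0$ and all three assertions hold. Assume otherwise. Proposition~\ref{prop:rec} gives $K_a=m_\lambda(M^a)\in\ZZ$.

For any $a$, work on the permutohedral fan whose coordinates are indexed by the elements of $M^a$. Let $\gamma$ be the piecewise polynomial $s_\lambda(t_{B^+(w)})$. Let $C_e$ be the set of copies of $e$, and put
\[
\varphi_e(z)=\max(0,\ z_i:i\in C_e).
\]
Write $\Phi(a,b)=\int\gamma\,\varphi_1^{b_1}\cdots\varphi_n^{b_n}$ when $|a|=d+|b|$. We claim that
\begin{equation}\label{eq:delete}
\Phi(a,b)=\Phi(a-\ee_e,b-\ee_e)\qquad\text{if }a_e,b_e>0.
\end{equation}

Choose $i\in C_e$ and replace one factor $\varphi_e$ by $\varphi_e-t_i$. This changes the integral by $t_i$ times a polynomial of negative degree, hence not at all. The new factor vanishes on the orderings in which $i$ is first in $C_e\cup\{0\}$.

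Every other ordering arises from an ordering $w'$ without $i$, by inserting $i$ after the first letter $l$ of $(C_e\setminus\{i\})\cup\{0\}$. The insertion affects neither $\gamma$ nor any of $\varphi_1,\dots,\varphi_n$, and the new factor equals $t_l-t_i$. By Lemma~\ref{lem:insert}, the sum of $D$ over these insertions is $D(w')/(t_l-t_i)$. This proves \eqref{eq:delete}.

If $a_e=0$, then $\varphi_e=0$. It follows that $\Phi(\kappa,b)=K_{\kappa-b}$ when $b\le\kappa$, and that $\Phi(\kappa,b)=0$ otherwise. Hence, on the fan for $M^\kappa$,
\[
\frac1{(nd-d)!}\int\gamma\,(y_1\varphi_1+\dots+y_n\varphi_n)^{nd-d}=\sum_aK_a\frac{y^{\kappa-a}}{(\kappa-a)!}.
\]

Let $N$ be obtained from $M^\kappa$ by $r$ successive free extensions, and let $\pi(z)=(z,0,\dots,0)$. On the chamber $w$, a basis of maximum weight consists of $B^+(w)$ and some of the new elements. So $\gamma$ is a class of the kind in Theorem~\ref{thm:hodge}, and the displayed polynomial is Lorentzian or zero. In particular its coefficients are nonnegative. The inequality in (2) is \cite[Proposition 4.4]{BH}.
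\end{proof}

\subsection{Gamas's theorem}
Let $\lambda'$ be the conjugate of $\lambda$. For $j\le r$, let $Q_j$ be the convex hull of the indicator vectors of the independent sets of size $j$. Put $Q=\sum_iQ_{\lambda'_i}$.

\begin{proof}[Proof of Theorem~\ref{thm:c}(3)]
We first show that $Q$ is the Newton polytope of $s^M_\lambda$. Let $z\in\ZZ^n$ have distinct coordinates. Let $w^\circ$ list $[n]$ by decreasing $z_e$, and let $b_1,\dots,b_r$ be its greedy basis, in order. The maximum of $z$ on $Q$ is $\delta=\sum_i\lambda_iz_{b_i}$.

Substitute $t_e=q^{z_e}$ in the definition of $s^M_\lambda$ and let $q\to\infty$. The summand of $w^\circ$ is asymptotic to $q^\delta$. The sorted weights of any basis are componentwise at most those of the greedy basis, so every numerator has degree at most $\delta$ in $q$. If $w\ne w^\circ$, some factor $1/(1-t_{w_{i+1}}/t_{w_i})$ tends to zero, and the others remain bounded. Thus $s^M_\lambda(q^z)\sim q^\delta$. As the coefficients are nonnegative, $\delta$ is the maximum of $z$ on the Newton polytope. The two polytopes therefore have the same support function.

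The support of a Lorentzian polynomial is M-convex \cite[Theorem 2.25]{BH}, so it contains every lattice point of its convex hull. By part (2), $K_a>0$ exactly when $a\in Q\cap\ZZ^n$. Finally, the lattice points of a Minkowski sum of matroid base polytopes are the sums of lattice points of the summands \cite[Corollary 46.2c]{Sch}. This is the stated condition.
\end{proof}

For Schur polynomials and for basis generating polynomials, the complementation $a\mapsto\kappa-a$ in Theorem~\ref{thm:c}(2) can be removed by duality. We do not know whether it can be removed in general.

\begin{question}
Is $\sum_aK_at^a/a!$ Lorentzian or zero for every matroid $M$ and every partition $\lambda$?
\end{question}

\end{document}
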